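# A short proof of Xin's Bernstein theorem for translating solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a complete translating soliton of any codimension whose slope satisfies $\sup v<3$ is a plane. This statement contains both parts of Xin's Bernstein theorem. The proof uses one quadratic form and one Gaussian identity. It needs no Simons identity, no Grassmannian geometry, no maximum principle and no regularity theory.

## 1. Introduction

Let $X:M^n\to\mathbb R^{n+m}$ be a smooth immersion of a connected oriented manifold, with second fundamental form $B$ and mean curvature vector $H=\operatorname{tr}B$. It is a *translator* if $H=V^\perp$ for a constant unit vector $V$.

Let $P$ be the orthogonal projection onto a fixed oriented $n$-plane, which we take to be $\mathbb R^n\times\{0\}$. The *$w$-function* is the Jacobian of $P|_{TM}$. When $w>0$, the *$v$-function*, or slope, is $v=1/w$. On the graph of a map $u$ it equals $\sqrt{\det(I+Du^{T}Du)}$.

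Xin's theorem [X, Theorem 7.2] says that a complete translator with $m\ge2$ and $w>0$ is an affine plane in each of two cases:

* **(a)** $\sup v<2\cdot3^{2/3}/(1+3^{2/3})\approx1.35$;
* **(b)** $\sup v<3$ and $|B|$ is constant.

We prove both at once.

**Theorem.** *A complete translator with $w>0$ and $\sup v<3$ is an affine $n$-plane.*

### Previous results

Bao and Shi [BS] treated codimension one.

Xin's proof of (a) uses Simons' identity, the Li–Li matrix inequality, the weighted harmonicity of the Gauss map, the Hessian estimates of Xin and Yang [XY] on the Grassmannian, and a localized maximum principle. His proof of (b) uses an Omori–Yau principle and the subharmonicity inequality of Jost, Xin and Yang [JXY, Theorem 3.1]. The proof of that inequality takes several pages of constrained optimization.

Qiu [Q] raised the constant in (a) to $2\cdot4^{2/3}/(1+4^{2/3})\approx 1.43$. He uses Xin's method to show that $H=0$, and then, for $n\ge3$, quotes the Bernstein theorem for minimal graphs. Qiu and Xin [QX] obtained rigidity for slope smaller than $3$ from curvature estimates for ancient flows; see also the account in [CQ].

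### What is new

The contribution is the proof, not the constant $3$. There are two simplifications.

1. **No pointwise curvature estimate is made.** We show that a monotone Gaussian area equals $1$ at scale zero and is at most $1$ at infinite scale. It is therefore constant, and this forces $M$ to be a plane.
2. **The algebra behind the constant $3$ is elementary.** We work with $v^2$ instead of $v$ and combine all singular values but one into a single number. A $3\times3$ determinant and a completion of squares then replace the optimization in [JXY].

Beyond calculus on submanifolds, the proof uses only Rellich's compactness theorem and the fact that a local isometry from a complete manifold is a covering. It also works verbatim for $V=0$, where it gives the Bernstein theorem of [JXY] for minimal graphs.

Several ideas are borrowed, though everything needed is proved below. The Gaussian identity is Huisken's monotonicity formula [H], in the weighted form of [EH]. The formula for the Laplacian of the slope, and its use with monotonicity to obtain a flat limit, appear in M.-T. Wang's blow-up analysis of graphical flows [W]. We run that argument at large scales, where the equality case of monotonicity replaces White's regularity theorem. The grouping of terms in Lemma 1 follows [JXY].

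## 2. A quadratic form

**Lemma 1.** *Let $1\le\beta<3$. There is $c=c(n,\beta)\in(0,1]$ with the following property. If $\lambda_1,\dots,\lambda_n\ge0$ satisfy $\prod_i(1+\lambda_i^2)\le\beta^2$, and $h_{ijk}=h_{ikj}$ are real numbers ($1\le i,j,k\le n$), then*
$$
q(h):=|h|^2+\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}h_{jik}+2\sum_k\Big(\sum_i\lambda_ih_{iik}\Big)^2\ \ge\ c\,|h|^2,
$$
*where $|h|^2=\sum_{i,j,k} h_{ijk}^2$.*

For case (a) alone this is immediate. If $i\neq j$, then $(1+\lambda_i\lambda_j)^2\le(1+\lambda_i^2)(1+\lambda_j^2)\le\beta^2$, so $q(h)\ge(2-\beta)|h|^2$. The proof below is needed only for $2\le\beta<3$.

*Proof.* The admissible $\lambda$ form a compact set, so it suffices to show that $q$ is positive definite for each of them.

Write $s_i=\lambda_i^2$. For any index $k$, put $t=s_k$ and $\sigma=\sum_{j\ne k}s_j$. Then $(1+t)(1+\sigma)<9$, that is, $\sigma<(8-t)/(1+t)$. It follows that
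$$
t\sigma<4,\qquad \big(t-\tfrac53\big)\sigma<2, \tag{1}
$$
because $4(1+t)-t(8-t)=(t-2)^2$ and $2(1+t)-(t-\frac53)(8-t)=(t-\frac{23}6)^2+\frac{23}{36}$.

The form $q$ is a sum of forms in disjoint groups of variables. The groups are of two kinds.

*Three distinct indices.* Call them $1,2,3$, with $s_1\ge s_2,s_3$. The variables are $h_{123},h_{213},h_{312}$. The matrix of the form has diagonal entries $2$ and off-diagonal entries $\lambda_i\lambda_j$. Its leading principal minors are
$$
2,\qquad 4-s_1s_2,\qquad 2\big[4-s_1(s_2+s_3)+(s_1-1)s_2s_3\big].
$$
If $s_1\ge1$, they are positive by (1). If $s_1<1$, they are positive because $s_1,s_2,s_3<1$.

*A repeated index.* Fix $k$, with $t,\sigma$ as above, and let $i,j$ range over the indices different from $k$. The variables are $z=h_{kkk}$, $a_j=h_{jjk}$ and $b_j=h_{kjj}$. With $y=\sum_j\lambda_ja_j$, the form is
$$
z^2+\sum_j(b_j+\lambda_j\lambda_ka_j)^2+\sum_j\big(2-(t-1)s_j\big)a_j^2+\Big[(\lambda_kz)^2+2(\lambda_kz+y)^2\Big].
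$$
The last bracket is at least $\frac23y^2$. So it suffices to show that
$$
r(a)=\sum_j\big(2-(t-1)s_j\big)a_j^2+\tfrac23y^2
$$
is positive definite.

If $t\le2$, this holds because $(t-1)s_j\le t\sigma/2<2$.

If $t>2$, then $\sigma<2$. The inequality $2\lambda_i\lambda_ja_ia_j\ge-s_ia_j^2-s_ja_i^2$ gives $y^2\ge\sum_j(2s_j-\sigma)a_j^2$. Hence
$$
r(a)\ge\sum_j\Big(2-\big(t-\tfrac53\big)s_j-\tfrac23(\sigma-s_j)\Big)a_j^2\ \ge\ \Big(2-\sigma\max\big\{t-\tfrac53,\tfrac23\big\}\Big)\sum_ja_j^2 .
$$
The last coefficient is positive by (1) and $\sigma<2$. ∎

## 3. The slope controls the curvature

Let $L=\Delta+\nabla_{V^T}$, where $V^T$ is the tangential part of $V$.

**Lemma 2.** *On a translator with $w>0$ and $v\le\beta<3$, we have $L(v^2)\ge2c\,|B|^2$.*

*Proof.* Regard $A=P|_{TM}$ as an $\mathbb R^n$-valued one-form on $M$. It is invertible at each point, with $\det A=1/v$. Let $e_i$ be an orthonormal tangent frame and write $B_{ij}=B(e_i,e_j)$. The Gauss and Weingarten formulas and the Codazzi equation give
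$$
(\nabla_kA)e_i=PB_{ki},\qquad (\Delta A)e_i=P\,\nabla_i^\perp H-\sum_{j,k}\langle B_{ki},B_{kj}\rangle Ae_j .
$$
Differentiating $H=V-V^T$ gives $\nabla_i^\perp H=-B(e_i,V^T)$. So the term $P\,\nabla_i^\perp H$ cancels against $(\nabla_{V^T}A)e_i$, and $\operatorname{tr}(A^{-1}LA)=-|B|^2$.

Put $C_k=A^{-1}\nabla_kA$. Differentiating $\log v=-\log\det A$ once and then twice, we get
$$
\nabla_k\log v=-\operatorname{tr}C_k,\qquad L\log v=|B|^2+\sum_k\operatorname{tr}(C_k^2).
$$
Therefore
$$
L(v^2)=2v^2\Big(|B|^2+\sum_k\operatorname{tr}(C_k^2)+2\sum_k(\operatorname{tr}C_k)^2\Big). \tag{2}
$$

Fix a point $p$ and let $S=A^{-1}P|_{N_pM}:N_pM\to T_pM$, so that $C_ke_j=SB_{jk}$. The identity $PP^*=I$ reads $A(I+SS^*)A^*=I$. Hence $\det(I+SS^*)=v^2$.

By enlarging the ambient space we may assume $m\ge n$. The singular value decomposition then gives an orthonormal tangent basis $e_i$ and orthonormal normal vectors $\nu_1,\dots,\nu_n$ with $S^*e_i=\lambda_i\nu_i$ and $\lambda_i\ge 0$. In particular, $\prod_i(1+\lambda_i^2)=v^2$.

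Set $h_{ijk}=\langle\nu_i,B_{jk}\rangle$. Then $\langle C_ke_j,e_i\rangle=\lambda_ih_{ijk}$ and $|h|\le|B|$. The expression in parentheses in (2) equals $|B|^2-|h|^2+q(h)$, which is at least $c|B|^2$ by Lemma 1. Since $v\ge1$, the lemma follows. ∎

## 4. Proof of the Theorem

### Step 1. $M$ is an entire Lipschitz graph

The singular values of $P|_{TM}$ are at most $1$ and their product exceeds $1/3$. So each of them exceeds $1/3$. The pullback of the Euclidean metric under $P\circ X:M\to\mathbb R^n$ is therefore complete. Hence $P\circ X$ is a covering, and so a diffeomorphism.

Thus $M$ is the graph of a smooth $3$-Lipschitz map $u:\mathbb R^n\to\mathbb R^m$, with volume element $v\,dx$. After a translation, $u(0)=0$.

### Step 2. The Gaussian identity

For $\tau>0$ put
$$
Y=X-\tau V,\qquad \Phi_\tau=(4\pi\tau)^{-n/2}e^{-|Y|^2/4\tau},\qquad \Theta(\tau)=\int_M\Phi_\tau .
$$
Since $|Y|\ge|x-\tau PV|$ and $v<3$, we have $\Theta\le3$.

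From $\Delta X=H$ and $\operatorname{div}V^T=|H|^2$ we compute
$$
\begin{aligned}
\partial_\tau\Phi&=\Big(\frac{|Y|^2}{4\tau^2}-\frac{n-\langle Y,V\rangle}{2\tau}\Big)\Phi,\\
\Delta\Phi&=\Big(\frac{|Y^T|^2}{4\tau^2}-\frac{n+\langle Y,H\rangle}{2\tau}\Big)\Phi,\\
\operatorname{div}(\Phi V^T)&=\Big(|H|^2-\frac{\langle Y,V^T\rangle}{2\tau}\Big)\Phi .
\end{aligned}
$$
As $V-V^T=H$, these combine to
$$
\partial_\tau\Phi=\Delta\Phi-\operatorname{div}(\Phi V^T)+E\,\Phi,\qquad E=\Big|H+\frac{Y^\perp}{2\tau}\Big|^2=\frac{|X^\perp+\tau H|^2}{4\tau^2}. \tag{3}
$$

Let $f\ge0$ be smooth and bounded, with $Lf\ge0$. Multiplying (3) by $f$ and integrating by parts gives, for $0<a<b$,
$$
\int_Mf\,\Phi_b-\int_Mf\,\Phi_a=\int_a^b\!\!\int_M(Lf+fE)\,\Phi_\tau\,d\tau. \tag{4}
$$

To justify (4), take standard radial cutoffs $\eta=\chi(|X|/R)$ increasing to $1$ as $R\to\infty$. Since $|H|\le1$, we have $|\nabla\eta|+|\Delta\eta|\le C/R$ for $R\ge1$. By (3),
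$$
\frac d{d\tau}\int_M\eta f\Phi=\int_M\eta\,(Lf+fE)\Phi+\int_Mf\big(\Phi L\eta-2\operatorname{div}(\Phi\nabla\eta)\big).
$$
The last integral is bounded in absolute value by $C'R^{-1}\int_M(\Phi+|\nabla\Phi|)$, which tends to $0$ uniformly for $\tau\in[a,b]$. Integrating in $\tau$ and applying monotone convergence proves (4).

We use (4) twice. With $f=1$, it shows that $\Theta$ is nondecreasing. With $f=v^2$, Lemma 2 gives
$$
2c\int_1^\infty\!\!\int_M|B|^2\Phi_\tau\,d\tau\le27 .
$$
Since $\int_1^\infty d\tau/\tau=\infty$, there is a sequence $\tau_\ell\to\infty$ with
$$
\tau_\ell\int_M|B|^2\Phi_{\tau_\ell}\longrightarrow0. \tag{5}
$$

### Step 3. $\Theta\equiv1$

The rescaled submanifold $M_\tau=(M-\tau V)/\sqrt\tau$ is the graph of a $3$-Lipschitz map $u_\tau$. Changing variables gives $\Theta(\tau)=F(u_\tau)$, where
$$
F(\varphi)=(4\pi)^{-n/2}\int_{\mathbb R^n}e^{-(|x|^2+|\varphi|^2)/4}\sqrt{\det(I+D\varphi^TD\varphi)}\;dx .
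$$
For $\varphi=u_\tau$ the integrand is at most $3e^{-|x|^2/4}$, so dominated convergence applies to each limit of $F$ below. If $\varphi$ is affine and its graph has distance $d$ from the origin, then $F(\varphi)=e^{-d^2/4}\le1$.

As $\tau\to0$, we have $u_\tau(x)\to Du(0)x$ and $Du_\tau(x)\to Du(0)$. Hence $\Theta(0+)=1$, and so $\Theta\ge1$.

Now write $u_\ell=u_{\tau_\ell}$. The sequence $u_\ell(0)$ is bounded. Otherwise $|u_\ell|\to\infty$ pointwise along a subsequence, so $F(u_\ell)\to0$ along it, contradicting $\Theta\ge1$. Thus the $u_\ell$ are uniformly bounded on each ball.

After rescaling, (5) says that
$$
\int_{M_{\tau_\ell}}|B|^2e^{-|X|^2/4}\longrightarrow0 .
$$
On the graph of a $3$-Lipschitz map $\varphi$ we have $|D^2\varphi|\le C|B|$, because $B(\partial_i,\partial_j)=(0,\partial_i\partial_j\varphi)^\perp$ and $|(0,\xi)^\perp|\ge|\xi|/\sqrt{10}$. Hence $D^2u_\ell\to0$ in $L^2$ on each ball.

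By Rellich's theorem, a subsequence of $u_\ell$ converges in $W^{1,2}_{\rm loc}$, and almost everywhere together with its gradient, to a map $\varphi$ with $D^2\varphi=0$. This map is affine, so $\Theta(\tau_\ell)\to F(\varphi)\le1$ along the subsequence. Since $\Theta$ is nondecreasing and at least $1$, we conclude that $\Theta\equiv1$.

### Step 4. Conclusion

By (4) with $f=1$, we have $E\equiv0$. So $X^\perp+\tau H=0$ for every $\tau>0$, and hence $X^\perp=0$. For a graph this means $u(x)=Du(x)x$, so $u(rx)/r$ is independent of $r>0$. Letting $r\to0$ gives $u(x)=Du(0)x$. Thus $M$ is a plane. ∎

## Appendix. Xin's integral pinching theorem

This appendix is not used above. Xin's paper contains one other rigidity result, [X, Theorem 7.1], and Simons' identity can be removed from its proof too. We apply his integration by parts to $|H|$ instead of $|B|$, the substitution that Qiu [Q] made in the pointwise setting.

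Let $n\ge3$ and $\rho=e^{\langle V,X\rangle}$. Let $\kappa$ be a constant for which the Michael–Simon inequality
$$
\kappa^{-1}\|g\|_{2n/(n-2)}^2\le\int_M\big(|\nabla g|^2+\tfrac12|H|^2g^2\big)
$$
holds for compactly supported Lipschitz functions $g$.

**Proposition.** *A complete translator with $\|B\|_n^2<2/(n\kappa)$ and $\int_M|B|^n\rho<\infty$ is a plane.*

Xin assumes the stronger bound $\|B\|_n^2<4(n-1)/(kn^2\kappa)$, with $k=2$ for flat normal bundle and $k=3$ otherwise.

*Proof.* Differentiating $\nabla_i^\perp H=-B(e_i,V^T)$ and using Codazzi gives $\frac12L|H|^2=|\nabla^\perp H|^2-\sum_{i,j}\langle H,B_{ij}\rangle^2$. So $\phi=|H|^{n/2}$ satisfies
$$
\tfrac12L(\phi^2)\ge|\nabla\phi|^2-\tfrac n2|B|^2\phi^2 .
$$
Here $\phi\in C^1$ and $\phi^2\in C^2$, because $n\ge3$.

Let $\eta$ be a compactly supported cutoff, equal to $1$ on an intrinsic ball of radius $R$, with $|\nabla\eta|\le1/R$. Put $g=\eta\phi\rho^{1/2}$. Using $\Delta\rho=\rho$, and then the inequality above multiplied by $\eta^2\rho$, integration by parts gives
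$$
\int_M\Big(|\nabla g|^2+\big(\tfrac12-\tfrac14|V^T|^2\big)g^2\Big)=\int_M|\nabla(\eta\phi)|^2\rho\le\frac n2\int_M|B|^2g^2+\frac1{R^2}\int_M\phi^2\rho .
$$
Since $\frac12|H|^2\le\frac12-\frac14|V^T|^2$, the Sobolev and Hölder inequalities yield
$$
\big(\kappa^{-1}-\tfrac n2\|B\|_n^2\big)\|g\|^2_{2n/(n-2)}\le R^{-2}\int_M|H|^n\rho .
$$
Letting $R\to\infty$ gives $H=0$.

So $V$ is tangent to $M$, and its flow acts on $M$ by ambient translations. The integral of $|B|^n$ over $\{j\le\langle V,X\rangle<j+1\}$ is therefore the same for every integer $j$. The sum of these integrals is finite, so $B=0$. ∎
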